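# A short proof of the Yang–Zhao theorem on products of two integers avoiding perfect powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Zhao proved that, for $d\ge3$, the least number of integers that must be deleted from $\{1,\dots,n\}$ so that no product of two remaining ones is a $d$-th power is asymptotic to $C_d\,n^{2/d}(\log n)^{d-3}$, with an explicit constant $C_d$. We give a short elementary proof, which also yields the relative error $O(1/\log n)$. The main step writes a lattice-point count exactly as a volume, each slice of which lies between two dilates of one polytope.

## 1. Introduction

Fix an integer $d\ge 3$ and put $q=d-1$. Let $F(n)=F_{2,d}(n)$ be the largest size of a subset of $[n]=\{1,\dots,n\}$ in which no product of two distinct elements is a $d$-th power. Let $f(n)=f_{2,d}(n)$ be the same maximum when the two elements may be equal.

Problems of this kind go back to Erdős, Sárközy and Sós [3], who treated squares. For $d=3$, Fleiner, Juhász, Kövér, Pach and Sándor [4] proved that $n-F(n)$ and $n-f(n)$ have order $n^{2/3}$. Yang and Zhao [7] found the asymptotics for every $d\ge3$. Their constant is

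$$
C_d=\frac{\pi^2}{12}\,\alpha_d\,\Delta_q,\qquad
\Delta_q=\prod_p\Big(1-\frac1p\Big)^q\Big(1+\frac qp\Big),\qquad
\alpha_d=\frac{d^2\,|\mathcal P|}{J_d},
$$

where

$$
\mathcal P=\Big\{y\in[0,\infty)^q:\ \sum_j jy_j=\sum_j(d-j)y_j=1\Big\},\qquad
J_d=d^{3/2}(d-1)\sqrt{\frac{d-2}{12}}.
$$

Here $|\mathcal P|$ denotes $(d-3)$-dimensional volume, which is counting measure when $d=3$. The polytope $\mathcal P$ is bounded and contains the positive point with all coordinates $2/(dq)$. The Euler factors are positive and equal to $1+O(p^{-2})$. Hence $0<C_d<\infty$.

**Theorem.** *For $n\ge3$, each of $n-F(n)$ and $n-f(n)$ equals*

$$
C_d\,n^{2/d}(\log n)^{d-3}+O_d\big(n^{2/d}(\log n)^{d-4}\big). \tag{1}
$$

*Moreover, for every $n\ge1$,*

$$
F(n)-f(n)=\begin{cases}1,& d\text{ odd},\\[1mm] \sum_{h\le n^{2/d}}\mu^2(h),& d\text{ even}.\end{cases} \tag{2}
$$

With error $o(n^{2/d}(\log n)^{d-3})$ in (1), this is the main theorem of [7].

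### What is new

The contribution is a simpler proof, and the error term is a by-product. After a combinatorial reduction, the proof in [7] uses:

- a squarefree sieve in boxes (Lemma 3.1 there);
- dyadic upper bounds (Lemmas 3.2 and 3.3);
- a volume asymptotic, using the coarea formula and box splines (Lemma 4.1);
- an estimate near the coordinate boundary, with a separate case for $d=3$ (Lemma 4.2);
- a two-parameter approximation of a region by boxes (Proposition 4.3);
- a truncated sum over $d$-th power parts (Section 5).

We replace all of these by one change of variables (Section 3) and one convolution identity (Section 4). The key point is that rounding coordinates up turns the lattice-point count into a volume exactly. A single pair of inclusions, (9) below, then gives the main term, the rounding error and the boundary error together, for all $d\ge3$. The resulting estimate is uniform, so it can be inserted into the convolution without truncation. The proof uses only unique factorization and calculus.

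### Credit and related work

Section 2 is the reduction of [7], rephrased using an involution. Logarithmic coordinates and the slack variables $s,t$ also appear in the volume computation of [7].

The Euler factorization in Section 4 is a standard device. Tolev [6] used essentially the same one, together with contour integration, to count all pairs $a,b\le n$ whose product is a $d$-th power. His result was sharpened in [2] by means of de la Bretèche's multivariable Tauberian theorem [1]. That theorem and the hyperbola method of Pieropan and Schindler [5] are general tools for counts of this type, and the former is capable of finer expansions than (1). Both are much deeper than the argument below, which uses no result from any of these papers.

**Notation.** Implied constants depend only on $d$. In all estimates $n\ge3$ and $L=\log n>1$.

## 2. An involution

Every positive integer is uniquely $a=rm^d$, where the *kernel* $r$ has all prime exponents less than $d$. Obtain $r^*$ from $r$ by replacing each nonzero exponent $j$ by $d-j$, and put $a^*=r^*m^d$. Then $a\mapsto a^*$ is an involution of $\mathbb N$. Define

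$$
T(n)=\#\{a\in\mathbb N:\ a\le n,\ a^*\le n\}.
$$

**Lemma 1.** *Formula (2) holds, and each of $n-F(n)$ and $n-f(n)$ equals $\frac12T(n)+O(n^{2/d}L^{d-4})$.*

*Proof.* Say that $a$ and $b$ *conflict* if $ab$ is a $d$-th power. If $a$ has kernel $r$, this happens exactly when $b$ has kernel $r^*$, and then $b^*/b=r/r^*=a/a^*$. Call $a$ *low*, *fixed* or *high* according as $a<a^*$, $a=a^*$ or $a>a^*$. Thus every conflict is between a low and a high number, or between two fixed numbers.

Since $a$ conflicts with $a^*$, a set admissible for $f$ or $F$ contains at most one member of each two-element orbit $\{a,a^*\}$. Taking all low numbers in $[n]$ selects one member of every such orbit that meets $[n]$, and creates no conflict. So this choice is optimal among the non-fixed numbers.

A fixed number conflicts with itself, so $f(n)$ is the number of low integers in $[n]$. Two fixed numbers conflict exactly when they have the same kernel, so $F(n)-f(n)$ is the number of kernels $r=r^*\le n$. For odd $d$ the only such kernel is $1$. For even $d$ they are the numbers $h^{d/2}\le n$ with $h$ squarefree. This proves (2).

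Let $Z(n)$ count the fixed numbers in $[n]$. By the involution,

$$
n-f(n)=\#\{a: a^*\le a\le n\}=\#\{a: a\le a^*\le n\}.
$$

Adding the two counts gives $2(n-f(n))=T(n)+Z(n)$. Also $0\le F(n)-f(n)\le Z(n)$. Fixed numbers are $d$-th powers when $d$ is odd, and $(d/2)$-th powers when $d$ is even, in which case $d\ge4$. In both cases $Z(n)\ll n^{2/d}L^{d-4}$. ∎

## 3. A lattice-point count

Put $A=(1,2,\dots,q)$, $B=(q,\dots,2,1)$ and $\mathbf 1=(1,\dots,1)$. Then

$$
A+B=d\,\mathbf 1,\qquad A\cdot\mathbf 1=B\cdot\mathbf 1=M:=dq/2.
$$

Write $x^A=\prod_j x_j^{\,j}$ and $x^B=\prod_j x_j^{\,d-j}$. For positive integers $k,\ell$, let

$$
N_{k,\ell}(n)=\#\{u\in\mathbb N^q:\ k\,u^A\le n,\ \ \ell\,u^B\le n\}.
$$

**Lemma 2.** *Uniformly for $n\ge3$ and all $k,\ell\ge1$,*

$$
N_{k,\ell}(n)=\frac{n^{2/d}L^{d-3}}{(k\ell)^{1/d}}
\left(\alpha_d+O\Big(\frac{(1+\log k\ell)^d}{L}\Big)\right).
$$

*Proof.* Apply $\log$ and the ceiling function to vectors coordinatewise. For each $u\in\mathbb N^q$, the set of $x$ with $\lceil x\rceil=u$ is a unit cube. Therefore

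$$
N_{k,\ell}(n)=\operatorname{vol}\{x\in(0,\infty)^q:\ k\lceil x\rceil^A\le n,\ \ \ell\lceil x\rceil^B\le n\}. \tag{3}
$$

**Step 1: slice this volume.** Let $V=\{y\in\mathbb R^q: A\cdot y=B\cdot y=1\}$. This affine space has dimension $d-3$ and is orthogonal to the plane spanned by $A$ and $B$. Let $v,w$ be the basis of that plane dual to $A,B$, so that $A\cdot v=B\cdot w=1$ and $A\cdot w=B\cdot v=0$.

The parallelogram spanned by $A,B$ has orthogonal diagonals $A+B$ and $A-B$, of squared lengths $d^2(d-1)$ and $d(d-1)(d-2)/3$. Its area is therefore $J_d$, and the parallelogram spanned by $v,w$ has area $1/J_d$.

Introduce coordinates $(y,s,t)\in V\times\mathbb R^2$ on $(0,\infty)^q$ by

$$
\log x=Ly-(s+\log k)\,v-(t+\log \ell)\,w. \tag{4}
$$

The right side is an affine bijection onto $\mathbb R^q$ with Jacobian $L^{d-3}/J_d$. Taking inner products with $A$ and $B$ gives $kx^A=ne^{-s}$ and $\ell x^B=ne^{-t}$. Exponentiation contributes the Jacobian $x_1\cdots x_q=(x^Ax^B)^{1/d}$, so

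$$
\mathrm dx=\frac{n^{2/d}L^{d-3}}{(k\ell)^{1/d}J_d}\;e^{-(s+t)/d}\,\mathrm dy\,\mathrm ds\,\mathrm dt.
$$

With $\rho_j=\lceil x_j\rceil/x_j\ge1$, the conditions in (3) become

$$
\rho^A\le e^s,\qquad \rho^B\le e^t. \tag{5}
$$

They force $s,t\ge0$. Writing $E_{s,t}$ for the set of $y\in V$ satisfying (5), we obtain the exact formula

$$
N_{k,\ell}(n)=\frac{n^{2/d}L^{d-3}}{(k\ell)^{1/d}J_d}
\int_0^\infty\!\!\int_0^\infty e^{-(s+t)/d}\,|E_{s,t}|\,\mathrm ds\,\mathrm dt. \tag{6}
$$

**Step 2: compare each slice with $\mathcal P$.** For real $\delta$, let

$$
\mathcal P(\delta)=\{y\in V:\ y_j\ge\delta\text{ for all }j\}.
$$

If $\delta<1/M$, then $\mathcal P(\delta)=\delta\mathbf 1+(1-M\delta)\mathcal P$, which has volume $(1-M\delta)^{d-3}|\mathcal P|$. If $\delta\ge1/M$, then $0\le|\mathcal P(\delta)|\le|\mathcal P|\ll\delta$. In either case

$$
|\mathcal P(\delta)|=|\mathcal P|+O\big(|\delta|+|\delta|^d\big). \tag{7}
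$$

Let $s,t>0$. Since $1/x_j\le\rho_j\le1+1/x_j\le e^{1/x_j}$, the conditions (5)

$$
\text{hold if all }x_j\ge \frac{M}{\min(s,t)},\qquad\text{and fail if some }x_j<e^{-s}. \tag{8}
$$

By (4), there is a constant $c=c(d)>0$ with $|\log x_j-Ly_j|\le c(s+t+\log k\ell)$ for all $j$. Put

$$
R=(c+1)(s+t+\log k\ell)+\log M+|\log s|+|\log t|.
$$

If $y_j\ge R/L$, then $x_j\ge M/\min(s,t)$. If $y_j<-R/L$, then $x_j<e^{-s}$. So (8) gives

$$
\mathcal P(R/L)\ \subseteq\ E_{s,t}\ \subseteq\ \mathcal P(-R/L). \tag{9}
$$

As $R\ge\log 3>1$ and $L>1$, it follows from (7) that

$$
|E_{s,t}|=|\mathcal P|+O(R^d/L).
$$

Insert this in (6). Every power of $s$ and of $|\log s|$ is integrable against $e^{-s/d}$ on $(0,\infty)$, and likewise for $t$. Hence the double integral equals

$$
d^2|\mathcal P|+O\big((1+\log k\ell)^d/L\big).
$$

Since $d^2|\mathcal P|/J_d=\alpha_d$, the lemma follows. ∎

## 4. Proof of the theorem

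We express $T(n)$ through the counts $N_{k,\ell}(n)$, using formal Dirichlet series in two variables $\sigma,\tau$. Put $z_{p,j}=p^{-j\sigma-(d-j)\tau}$. From $a=rm^d$, $a^*=r^*m^d$ and unique factorization,

$$
\sum_{a\in\mathbb N} a^{-\sigma}(a^*)^{-\tau}=\zeta(d\sigma+d\tau)\prod_p\Big(1+\sum_{j=1}^q z_{p,j}\Big),
$$

$$
\sum_{u\in\mathbb N^q}(u^A)^{-\sigma}(u^B)^{-\tau}=\prod_p\prod_{j=1}^q(1-z_{p,j})^{-1}.
$$

So the first series is the second multiplied by

$$
\sum_{k,\ell\ge1}\frac{g(k,\ell)}{k^\sigma \ell^\tau}
:=\zeta(d\sigma+d\tau)\prod_p\bigg[\Big(1+\sum_{j=1}^q z_{p,j}\Big)\prod_{j=1}^q(1-z_{p,j})\bigg]. \tag{10}
$$

Summing the coefficients of $a^{-\sigma}b^{-\tau}$ over $a,b\le n$ gives

$$
T(n)=\sum_{k,\ell\ge1}g(k,\ell)\,N_{k,\ell}(n). \tag{11}
$$

The bracket in (10) is a fixed polynomial in $z_{p,1},\dots,z_{p,q}$ with constant term $1$ and no linear terms. At $\sigma=\tau=\theta/d$, every $z_{p,j}$ equals $p^{-\theta}$. Replacing the coefficients of this polynomial by their absolute values gives, for $\theta>1/2$,

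$$
\sum_{k,\ell}\frac{|g(k,\ell)|}{(k\ell)^{\theta/d}}
\le\zeta(2\theta)\prod_p\big(1+O(p^{-2\theta})\big)<\infty.
$$

Taking $\theta=3/4$, and evaluating the absolutely convergent expansion (10) at $\sigma=\tau=1/d$, we get

$$
\sum_{k,\ell}\frac{|g(k,\ell)|\,(1+\log k\ell)^d}{(k\ell)^{1/d}}<\infty,
\qquad
\sum_{k,\ell}\frac{g(k,\ell)}{(k\ell)^{1/d}}=\zeta(2)\,\Delta_q .
$$

Substituting Lemma 2 into (11) therefore yields

$$
T(n)=\zeta(2)\,\alpha_d\,\Delta_q\;n^{2/d}L^{d-3}+O\big(n^{2/d}L^{d-4}\big).
$$

Since $\frac12\zeta(2)\alpha_d\Delta_q=C_d$, Lemma 1 completes the proof. ∎

**Examples.** For $d=3$, the polytope $\mathcal P$ is a point and $J_3=3$, so $C_3=\frac{\pi^2}{4}\Delta_2$. For $d=4$, it is the segment from $(0,\frac12,0)$ to $(\frac14,0,\frac14)$, of length $\sqrt6/4$, and $J_4=4\sqrt6$, so $C_4=\frac{\pi^2}{12}\Delta_3$. These are the constants in the two corollaries of [7].
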